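\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

\title{Consistency of maximum likelihood under neutral evolution with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification.} 92D15 (Primary), 62F12, 62M09, 60J90 (Secondary).}
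\footnotetext{\emph{Keywords and phrases.} Ancestral recombination graph, full likelihood, concentration inequality, population size history.}}

\begin{abstract}
The variation among $n$ chromosomes from a neutral population is described by mutations on the ancestral recombination graph. Estimators based on the full likelihood of this model go back to 1996, but the known consistency theorems for long sequences concern composite likelihoods. We show that the maximum likelihood estimator from a single region of length $R$ is strongly consistent as $R\to\infty$. This holds for every $n\ge2$, for rates bounded away from zero and infinity, and for some infinite-dimensional families of population size histories. For the classical pair of mutation and recombination rates, the error is $O((\log R)^5/\sqrt R)$, and the optimal rate is $1/\sqrt R$. The proof rests on a concentration inequality along the genome, obtained by counting the lines that are ancestral to several distant loci.
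\end{abstract}

\section{Introduction}

Much of statistical population genetics consists of fitting a genealogical model to DNA sequences. For a neutral population, the standard model is the coalescent with recombination of \citet{H83}. Ancestral lines merge when they find a common parent and split when their genetic material comes from two parents. The resulting \emph{ancestral recombination graph} (ARG) contains a tree for every locus, and mutations on these trees produce the observed differences between sequences. One would like to infer the scaled rates of mutation and recombination, and the past sizes of the population.

The likelihood of the data is an integral over all graphs. Monte Carlo methods for it were developed by \citet{GM96}, \citet{KYF00} and \citet{FD01}, and the last of these papers examines the maximum likelihood estimator by simulation. Since all loci share one graph, the data form a single dependent observation. It is therefore not clear that the estimator approaches the truth when the sequences get longer. \citet{F03} and \citet{W06} proved such results for \emph{composite} likelihoods. These multiply the likelihoods of short regions, or of nearby pairs of sites, so that a law of large numbers applies. For the full likelihood the question has, to our knowledge, remained open, even for two sequences from a population of constant size. (\citealp{GJ23}, study maximum likelihood in a different experiment, where haplotype frequencies are observed continuously in time.)

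The theory of hidden Markov models \citep{DMOH11} does not give an answer, because the trees are not Markov along the genome \citep{WH99}. They also have long memory. Even their usual Markov approximation forgets its initial state only at rate $1/u$ over a distance $u$ \citep{T26}. Moreover, two sequences of length $R$ are identical with probability at least of order $1/R$. Averages along the genome thus have heavy tails in general, too heavy for a union bound over parameters.

In this paper we prove that the maximum likelihood estimator is consistent (Theorem~\ref{T1}) and attains the optimal rate up to logarithms (Theorem~\ref{T2}). We start from the idea behind the mixing theorem of \citet{DPP15}. The trees at two loci depend on each other only through mergers of two \emph{double lines}, that is, lines ancestral to both loci, and recombination removes such lines quickly. We extend this from two loci to a number of regions which grows with $R$. The extension bounds the effect of any single merger on an average along the genome. For statistics which ignore regions without variation, the heavy tails then disappear. The passage from concentration to likelihoods uses tests and brackets, following \citet{S65} and \citet{WS95}. For hidden Markov models, concentration was used to a similar end by \citet{DMOH11}.

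\begin{remark}[Notation]
We write $[n]=\{1,\dots,n\}$, $|I|$ for the length of an interval, and $\E[X;A]=\E[X\ind_A]$. The sample size $n\ge2$ and a bound $K>1$ are fixed, and $R\ge3$ is an integer. Constants $C,c>0$ may change from line to line. Unless we say otherwise, they depend only on $n$ and $K$.
\end{remark}

\section{Sequence data under recombination}

We describe the genealogy in Section~\ref{S:21}, the data and their likelihood in Section~\ref{S:22}, and the admissible sets of parameters in Section~\ref{S:23}.

\subsection{The ancestral recombination graph}\label{S:21}

Let $\mathcal E$ be the set of pairs $\eta=(\rho,\lambda)$, where $\rho\in[1/K,K]$ and $\lambda:[0,\infty)\to[1/K,K]$ is measurable. Functions which agree almost everywhere are identified. The set $\mathcal E$ is complete under the metric
\[
d(\eta,\eta')=|\rho-\rho'|+\int_0^\infty\frac{|\lambda(t)-\lambda'(t)|}{(1+t)^2}\,dt .
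\]

\begin{definition}[$n$-ARG]
Let $\eta\in\mathcal E$, and let $\G\subset[0,\infty)$ be a finite union of points and bounded intervals $[a,b)$. The \emph{$n$-ARG on $\G$} is the following Markov jump process $\A=(\A_t)_{t\ge0}$ of finite partitions of $[n]\times\G$. Its blocks are called \emph{lines}, and it starts with the lines $\{i\}\times\G$, $i\in[n]$.
\begin{enumerate}[(i)]
\item At time $t$, each pair of lines \emph{merges} at rate $\lambda(t)$.
\item Each line \emph{splits with mark $u$} at rate $\rho\,du$ into its parts in $[n]\times[0,u)$ and $[n]\times[u,\infty)$, provided that both are non-empty.
\end{enumerate}
We write $\P_\eta$ for its law and $(\mathcal F_t)$ for its filtration. A line \emph{meets} $I\subseteq\G$ if it intersects $[n]\times I$.
\end{definition}

\begin{remark}[Projectivity]\label{R:proj}
Restrict $\A$ to $[n']\times\G'$, where $n'\le n$ and $\G'\subseteq\G$. Whatever the state of $\A$, the restriction jumps with the rates (i) and (ii). Hence it is an $n'$-ARG on $\G'$, and it is Markov with respect to the larger filtration $(\mathcal F_t)$. The rates are also invariant under translations of $\G$.
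\end{remark}

\subsection{Mutations and the likelihood}\label{S:22}

The restriction of $\A$ to a locus $u$ is a coalescent tree. Let $\tau_u$ be its height, and let $T_u$ be the first time at which $(1,u)$ and $(2,u)$ are in one line. Then $\P_\eta(T_u>t)=\exp(-\int_0^t\lambda)$.

A mutation is carried by a non-empty proper subset $J$ of $[n]$. We fix a partition $\mathcal S$ of these subsets into observable classes, called \emph{patterns}. We assume only that the pattern of $J$ determines whether $J$ contains exactly one of $1$ and $2$.

\begin{definition}[Data and likelihood]
Let $\A$ be an $n$-ARG on $[0,R)$.
\begin{enumerate}
\item For $s\in\mathcal S$, let $L_u(s)$ be the sum over $J\in s$ of the time during which $J\times\{u\}$ is a line of the tree at $u$. Put $L_u=\sum_sL_u(s)\le n\tau_u$. Given $\A$, the \emph{data} $Y_R$ are a Poisson process on $[0,R)\times\mathcal S$ with intensity $L_u(s)\,du$.
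\item The \emph{likelihood} is the density of $Y_R$ with respect to the Poisson process of unit intensity,
\begin{equation}\label{eq:lik}
p_\eta(y)=\E_\eta\Big[\exp\Big(R\,\#\mathcal S-\int_0^RL_u\,du\Big)\prod_{(u,s)\in y}L_u(s)\Big].
\end{equation}
\item For $\Theta\subseteq\mathcal E$, a \emph{maximum likelihood estimator} is any estimator $\hat\eta_R\in\Theta$ with $p_{\hat\eta_R}(Y_R)\ge\frac12\sup_{\eta\in\Theta}p_\eta(Y_R)$.
\end{enumerate}
\end{definition}

By projectivity, we may regard all $Y_R$ as restrictions of one point process on $[0,\infty)\times\mathcal S$. Almost sure statements refer to this process.

\begin{remark}[Interpretation]\label{R:int}
\leavevmode
\begin{enumerate}
\item This is the infinite sites model, with time scaled so that the mutation rate is $1$. The population size at time $t$ in the past is proportional to $1/\lambda(t)$.
\item The \emph{classical model} has coalescence rate $1$, mutation rate $\theta$ and recombination rate $r$. After a linear change of time it is the case $\eta=(r/\theta,1/\theta)$. This change of parameters is bi-Lipschitz on compact subsets of $(0,\infty)^2$.
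\item Suitable choices of $\mathcal S$ give haplotypes with or without known ancestral alleles, as well as unphased genotypes. The case $n=2$ is that of one diploid genome.
\end{enumerate}
\end{remark}

\subsection{Sets of parameters}\label{S:23}

\begin{definition}[Brackets]
Write $\eta\le\eta'$ if $\rho\le\rho'$ and $\lambda\le\lambda'$. A \emph{$\delta$-bracket} is a set $\{\eta:\eta^-\le\eta\le\eta^+\}$ with $\eta^\pm\in\mathcal E$ and $d(\eta^-,\eta^+)\le\delta$. Let $\mathcal N_\Theta(\delta)$ be the least number of $\delta$-brackets which cover $\Theta$.
\end{definition}

\begin{example}[Population size histories]\label{Ex}
\leavevmode
\begin{enumerate}
\item For a finite-dimensional subspace $V$ of $L^\infty[0,\infty)$, let $\Theta_V=\mathcal E\cap(\R\times V)$ and $d_0=1+\dim V$. Then $\mathcal N_{\Theta_V}(\delta)=O(\delta^{-d_0})$. In the classical model, $V$ consists of the constants. Step functions with given epochs are another example.
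\item If $\lambda$ ranges over step functions with a bounded number of jumps at unknown times, rounding the times and the values gives $\log\mathcal N_\Theta(\delta)=O(\log(1/\delta))$.
\item Let $\lambda$ be constant after a given time, and let its first $j$ derivatives be bounded by a given constant before that time. Then $\log\mathcal N_\Theta(\delta)=O(\delta^{-1/j})$; see Theorem~2.7.1 in \citet{VW96}.
\end{enumerate}
\end{example}

\section{Main results}

Our first result covers the first two families of Example~\ref{Ex}, and the third one for $j>70$.

\begin{theorem}[Consistency]\label{T1}
Let $\Theta\subseteq\mathcal E$ satisfy $\log\mathcal N_\Theta(\delta)=O(\delta^{-\alpha})$ as $\delta\to0$ for some $\alpha<1/70$. Then, for all $\eta_0\in\Theta$ and $\eps>0$,
\[
\sup_{\eta\in\Theta:\ d(\eta,\eta_0)\ge\eps}\ \frac{p_\eta(Y_R)}{p_{\eta_0}(Y_R)}\xrightarrow{R\to\infty}0\qquad\P_{\eta_0}\text{-almost surely.}
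\]
In particular, every maximum likelihood estimator converges to $\eta_0$ almost surely.
\end{theorem}

For a prior $\pi$ on $\Theta$, we write $\pi(\,\cdot\mid Y_R)$ for the posterior.

\begin{theorem}[Rates of convergence]\label{T2}
Let $\Theta\subseteq\Theta_V$ be as in Example~\ref{Ex}.1, and put $\eps_R=(\log R)^5/\sqrt R$. There is $C=C(n,K,V)$ such that the following holds.
\begin{enumerate}
\item For every maximum likelihood estimator and all $\eta_0\in\Theta$,
\[
\P_{\eta_0}\big(d(\hat\eta_R,\eta_0)>C\eps_R\big)\le C\,\frac{\log R}{R}.
\]
Almost surely, $d(\hat\eta_R,\eta_0)\le C\eps_R$ for all large $R$.
\item If $\pi$ has a Lebesgue density on $\R\times V$ which is bounded away from zero near $\eta_0$, then $\pi(d(\cdot,\eta_0)>C\eps_R\mid Y_R)\to0$, $\P_{\eta_0}$-almost surely.
\item There is an estimator $\tilde\eta_R$ such that, for all $\eta_0\in\Theta$ and $x>0$,
\begin{equation}\label{eq:opt}
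\P_{\eta_0}\big(d(\tilde\eta_R,\eta_0)>x/\sqrt R\big)\le C\Big(\frac1{x^2}+\frac{\log R}R\Big).
\end{equation}
For every prior, the same bound holds for $\int\E_{\eta_0}[\pi(d(\cdot,\eta_0)>x/\sqrt R\mid Y_R)]\,\pi(d\eta_0)$.
\item If $V$ consists of the constants and $\Theta$ has an interior point, there is $c>0$ such that, for large $R$, every estimator $\eta_R^*$ satisfies
\[
\sup_{\eta_0\in\Theta}\P_{\eta_0}\big(d(\eta^*_R,\eta_0)\ge c/\sqrt R\big)\ge1/4 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
By Remark~\ref{R:int}.2, Theorem~\ref{T2} applies to the joint estimation of $(\theta,r)$ over any compact subset of $(0,\infty)^2$. The lower bound in part~4 concerns this pair, and not $r$ alone. We have not optimized the numbers $5$ and $1/70$. We do not prove asymptotic normality, and we do not treat rates which approach $0$ or $\infty$.
\end{remark}

\section{Preliminaries}

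All bounds in this section are uniform in $\eta\in\mathcal E$, which we drop from the notation.

\subsection{Numbers of lines and heights of trees}

Let $\G=[0,R)$. A split with mark $u$ is an \emph{$i$-cut} if it hits the line containing $(i,u)$. For $I=[a,b)\subseteq\G$, let $\xi_t(I)$ be the sum over $i\in[n]$ of the number of $i$-cuts up to time $t$ with mark in $I$. Let $N_t(I)$ be the number of lines of $\A_t$ which meet $I$, and put $\tau(I)=\sup_{u\in I}\tau_u$.

\begin{lemma}[First bounds]\label{L:first}
\leavevmode
\begin{enumerate}
\item $N_t(I)\le n+\xi_t(I)$ and $\P(\xi_t(I)>x)\le n\exp(2Kt|I|-x/n)$.
\item $\P(\tau(I)>t)\le n^2(1+2Kt|I|)e^{-t/K}$.
\item If $|I|=1$, then $\E[N_t(I)^4]\le C(1+t)^4$ and $\E[N_t(I)^2;\tau(I)>t]\le Ce^{-t/(4K)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Exactly one line contains $(i,u)$ at any time. The $i$-cuts therefore have the deterministic compensator $\rho\,dt\,du$ and form a Poisson process. A piece of $\{i\}\times I$ between consecutive $i$-cuts stays within one line, which gives the first claim. (In particular, $\A$ does not explode.) The second claim follows from a union bound over $i$, since $\E[e^X]\le e^{2\E X}$ for Poisson variables $X$.

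2. If $T_u>t$ for some $u\in I$, then this holds at the left end of $I$ or at the mark of a $1$-cut or $2$-cut before time $t$. Given $\mathcal F_s$, a cut at time $s\le t$ with mark $u$ has $T_u>t$ with probability $\ind_{\{T_u\ge s\}}\exp(-\int_s^t\lambda)$. Integrating against the compensator, we find that the expected number of such cuts is $2\rho t|I|\exp(-\int_0^t\lambda)$. Now sum over all pairs of sequences.

3. This follows from 1., 2.\ and the Cauchy--Schwarz inequality.
\end{proof}

We also see that $u\mapsto T_u$ is a step function, and that it almost surely has no jump at any given $u$.

\subsection{Double lines}

In this subsection $n=2$. The order of decay in the next lemma is known; see \citet{H83} and \citet{F03}. We derive it for variable population size from the auxiliary graph of \citet{DPP15}.

\begin{lemma}[Two loci]\label{L:two}
If $|\varphi|\le1$ and $u\ne v$, then $|\mathrm{Cov}(\varphi(T_u),\varphi(T_v))|\le C/|u-v|$.
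\end{lemma}

\begin{proof}
Consider the ARG on $\{u,v\}$, and let $D_t\le2$ be the number of lines which meet both loci. Define a second process by changing the rates in the states with $D=2$. There we replace the merger by two transitions, each of rate $\lambda(t)$. One moves $(2,u)$ to the line of $(1,u)$, and the other moves $(2,v)$ to the line of $(1,v)$. In the second process, each of the two coalescence times has hazard rate $\lambda(t)$ regardless of the state, and they never coincide. Hence they are independent.

We couple the two processes until one of these exceptional transitions occurs. The covariance is then at most $C\,\E\int\ind_{\{D_t=2\}}dt$ in absolute value, and $D_t=2$ implies $t<T_u$. Now $D$ increases by one at rate at most $4K$ and decreases at rate at least $\rho|u-v|D$. Dynkin's formula gives
\[
\rho|u-v|\ \E\int_0^{T_u}D_t\,dt\le2+4K\,\E[T_u]\le 2+4K^2.\qedhere
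\]
\end{proof}

For many regions, we count double lines in such a way that a merger can increase only one of the counts.

\begin{lemma}[Many regions]\label{L:many}
Let $I_0,\dots,I_q\subseteq\G$ be intervals, ordered from left to right, with gaps $\gamma_i=\inf I_i-\sup I_{i-1}>0$. Let $\sigma$ be a stopping time such that $N_t(I_i)\le m$ for all $i$ and all $t<\sigma$. Then
\[
\P(t<\sigma,\text{ some line of $\A_t$ meets all of }I_0,\dots,I_q)\le\prod_{i=1}^q\Big(2e^{-\gamma_it/K}+\frac{K^2qm^2}{\gamma_i}\Big).
\]
\end{lemma}

\begin{proof}
For $i\in[q]$, let $D_i$ be the number of lines which meet both $I_i$ and $I_0\cup\dots\cup I_{i-1}$. Thus a line is counted in $D_i$ if it meets $I_i$ and $I_i$ is not the leftmost of our intervals that it meets.

When two lines merge, only one count can increase, namely the one belonging to the later of their two leftmost intervals. It increases by at most one. Before $\sigma$, the mergers which increase a given $D_i$ have total rate at most $a:=Kqm^2$.

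A split increases no count. Indeed, a part is counted in $D_i$ only if the whole line was, and if the left part meets $I_i$, then the right part misses $I_0\cup\dots\cup I_{i-1}$. If a line counted in $D_i$ splits in the $i$th gap, then neither part is counted. This happens at rate $\beta_iD_i$, where $\beta_i=\rho\gamma_i$.

For $J\subseteq[q]$ put $D_J=\prod_{i\in J}D_i$ and $\beta_J=\sum_{i\in J}\beta_i$. Since the gaps are disjoint, the drift of $D_J$ before $\sigma$ is at most $a\sum_{i\in J}D_{J\setminus\{i\}}-\beta_JD_J$. Apply Dynkin's formula to $e^{\beta_Js}D_J(s)$ at time $t\wedge\sigma$. For $v_J(t)=\E[D_J(t);t<\sigma]$ we obtain
\[
e^{\beta_Jt}v_J(t)\le2^{\#J}+a\int_0^te^{\beta_Js}\sum_{i\in J}v_{J\setminus\{i\}}(s)\,ds .
\]
Let $w_i$ solve $w_i'=a-\beta_iw_i$ with $w_i(0)=2$. The products $\prod_{i\in J}w_i$ satisfy the same relations with equality. By induction on $\#J$, we get $v_J\le\prod_{i\in J}w_i$. Finally, $w_i(t)\le2e^{-\beta_it}+a/\beta_i$, and $D_{[q]}(t)\ge1$ on the event in question.
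\end{proof}

For $t>0$ put $\ell=\lceil1/t\rceil$. The non-empty sets $[i\ell,(i+1)\ell)\cap[0,R)$, $i=0,1,\dots$, are called \emph{$t$-cells}.

\begin{corollary}[A line meets few cells]\label{C:cells}
For $a>0$ there is $C=C(K,a)$ with the following property. Let $k\ge\log R$ and $0<t\le ak$. Let $G_t$ be the event that $2+\xi_{t-}(I)\le Ck$ for every $t$-cell $I$, and that every line of $\A_{t-}$ meets at most $Ck^5$ of the $t$-cells. Then $\P(G_t^c)\le e^{-10k}$.
\end{corollary}

\begin{proof}
Fix $t$. Almost surely there is no jump at this time. Let $\sigma$ be the first time $s$ at which $2+\xi_s(I)>m$ for some $t$-cell $I$. There are at most $R\le e^k$ cells, and $t|I|\le1+ak$. By Lemma~\ref{L:first}.1 we can take $m$ of order $k$ such that $\P(\sigma\le t)\le e^{-11k}$.

Let $q=\lceil12k\rceil$. Let $X$ be the number of sets of $q+1$ pairwise non-adjacent cells which are all met by one line of $\A_t$. The gaps between such cells are $j\ell$ with $1\le j\le R$, and $\ell t\ge1$. Summing Lemma~\ref{L:many} over the first cell and the gaps gives
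\[
\E[X;t<\sigma]\le R\Big(\sum_{j=1}^R\Big(2e^{-j/K}+\frac{K^2qm^2}j\Big)\Big)^q\le Rb^q,\qquad b:=4K^2qm^2k .
\]
If a line meets more than $2e(q+1)b$ cells, then at least half of them have indices of the same parity. In this case $X\ge(eb)^{q+1}$, because $\binom Nj\ge(N/j)^j$. By Markov's inequality, this happens together with $t<\sigma$ with probability at most $Re^{-q}\le e^{-11k}$. As $(q+1)b$ is of order $k^5$, the claim follows.
\end{proof}

\subsection{Martingales of the ARG}

A transition $e$ of $\A$ is specified by a pair of lines, or by a line and a mark. Let $\Lambda_t(de)$ be the rates of the transitions out of $\A_{t-}$. For a predictable function $H$ put
\[
M^H_t=\sum_{\text{jumps }(s,e),\ s\le t}H(s,e)-\int_0^t\!\!\int H(s,e)\,\Lambda_s(de)\,ds .
\]

\begin{remark}[Three standard tools]\label{R:tools}
For the first two facts see \citet{J75}. The third is Freedman's inequality, in the form of Lemma~2.1 in \citet{G95}.
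\begin{enumerate}
\item Every bounded $(\mathcal F_t)$-martingale starting at $0$ is of the form $M^H$. For square integrable martingales, $\langle M^H,M^{H'}\rangle_t=\int_0^t\int HH'\,d\Lambda_s\,ds$.
\item Let the rates under $\eta'$ be $1+z(s,e)$ times those under $\eta$, and let the stopping time $\sigma$ be finite under both laws. On $\mathcal F_\sigma$,
\[
\frac{d\P_{\eta'}}{d\P_\eta}=\exp\Big(-\int_0^\sigma\!\!\int z\,d\Lambda_s\,ds\Big)\prod_{\text{jumps }(s,e),\ s\le\sigma}(1+z(s,e)).
\]
\item If a martingale $M$ starting at $0$ has jumps bounded by $b$ in absolute value and $\langle M\rangle_t\le v$, then $\P(|M_t|\ge x)\le2\exp(-x^2/(2v+2bx))$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{T1}}

We call $W_j=[j,j+1)$ the $j$th \emph{window}. Let $Z_j\subset[0,1)$ be the set of sites in $W_j$ at which sequences $1$ and $2$ differ, shifted by $-j$. It is a function of the data. Given $\A$, the $Z_j$ are independent Poisson processes with intensities $2T_{j+u}\,du$. Put
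\[
U_R=\#\{0\le j<R:Z_j\ne\emptyset\},\qquad\nu_\eta=\P_\eta(Z_0\in\cdot\mid Z_0\neq\emptyset).
\]
In Section~\ref{S:51} we show that the empirical law of the non-empty $Z_j$ is concentrated around $\nu_\eta$. In Section~\ref{S:52} we show that $\nu_\eta$ determines $\eta$. Thus, data which are typical for $\eta_0$ are very improbable under any other fixed parameter. Section~\ref{S:53} makes this uniform over $\Theta$.

\subsection{Concentration along the genome}\label{S:51}

\begin{proposition}[Concentration]\label{P:conc}
Let $\eta\in\mathcal E$, and let $f$ be a measurable function of finite subsets of $[0,1)$ with
\begin{equation}\label{eq:f}
|f|\le1,\qquad f(\emptyset)=0,\qquad\E_\eta[f(Z_0)]=0 .
\end{equation}
Then, for all $k\ge\log R$,
\[
\P_\eta\Big(\Big|\sum_{j=0}^{R-1}f(Z_j)\Big|>Ck^5\sqrt R\Big)\le e^{-k}.
\]
\end{proposition}

\begin{remark}[The condition $f(\emptyset)=0$]
With probability at least $c/R$, the two initial lines merge before time $1/R$ and before any split or mutation. The sum is then $Rf(\emptyset)$. Hence the proposition is false without this condition.
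\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:conc}]
By projectivity we may take $n=2$. We may also assume $k\le R^{1/10}$, since the sum is at most $R$ in absolute value. We will discard four events, each of probability at most $e^{-k}/4$.

\emph{Step 1: Reduction to a martingale.} The variable $g_j=\E[f(Z_j)\mid\A]$ is a function of $(T_u)_{u\in W_j}$. By \eqref{eq:f},
\begin{equation}\label{eq:g}
\E[g_j]=0,\qquad|g_j|\le\min\Big(1,\,2\int_{W_j}T_u\,du\Big).
\end{equation}
Hoeffding's inequality, applied conditionally on $\A$, gives $|\sum_j(f(Z_j)-g_j)|\le C\sqrt{kR}$ outside a first event. By Lemma~\ref{L:first}.2 there is $a=a(K)$ such that $\tau([0,R))\le t_*:=ak$ outside a second event. In that case $g_j=\E[g_j\mid\mathcal F_{t_*}]$ for all $j$.

Let $\A^j$ be the restriction of $\A$ to $W_j$. For a path $\omega$ of $\A^j$ on $[0,t]$, let $\Phi_j(t,\omega)$ be the mean of $g_j$ when $\omega$ is continued by the dynamics of the ARG. By Remark~\ref{R:proj}, $\E[g_j\mid\mathcal F_t]=\Phi_j(t,\A^j)$. Let $H_j(t,e)$ be the value of $\Phi_j(t,\cdot)$ if $e$ occurs at time $t$, minus its value if nothing occurs at time $t$. This function is predictable and bounded by $2$. Since $\Phi_j$ is continuous in $t$ between jumps of the path, $H_j$ gives the jumps of $\E[g_j\mid\mathcal F_t]$. By Remark~\ref{R:tools}.1,
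\[
\E[g_j\mid\mathcal F_t]=M_t^{H_j}.
\]
It remains to bound $M^H_{t_*}$, where $H=\sum_{j<R}H_j$.

We have $H_j(t,e)=0$ unless $e$ changes $\A^j$. A split can do so only if its mark is in $W_j$, and a merger only if both lines meet $W_j$. In particular, two windows are affected together only by a merger of two double lines. The total jump rate of $\A^j$ is at most $KN_{t-}(W_j)^2$, so that
\begin{equation}\label{eq:L1}
\int|H(t,e)|\,\Lambda_t(de)\le2K\sum_{j<R}N_{t-}(W_j)^2 .
\end{equation}

\emph{Step 2: Early mergers.} Let $t\le1$, and let $\omega$ be a path of $\A^j$ without splits on $[0,t]$. If $\omega$ contains a merger, then $T_u\le t$ on $W_j$, and $|\Phi_j(t,\omega)|\le2t$ by \eqref{eq:g}. Otherwise $\omega$ is the constant path, which has probability at least $e^{-3Kt}$. Since $\E[g_j]=0$ and $|g_j|\le1$, we then have $|\Phi_j(t,\omega)|\le e^{3Kt}-1$. The first split of $\A^j$ is necessarily a cut. Therefore
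\begin{equation}\label{eq:early}
|H_j(t,e)|\le Ct\qquad\text{if $e$ is a merger, $t\le1$ and $\xi_{t-}(W_j)=0$.}
\end{equation}

\emph{Step 3: Size of the jumps.} Let $t\le t_*$, and assume the event $G_t$ of Corollary~\ref{C:cells}. For a split, $|H(t,e)|\le2$. Let $e$ be a merger. If $t\le1$, a $t$-cell consists of at most $2/t$ windows, and at most $Ck$ of them contain a cut. By \eqref{eq:early}, the sum of $|H_j(t,e)|$ over the windows of a cell is at most $Ck$. This is also true for $t>1$, when cells are windows. At most $Ck^5$ cells contribute. Hence $|H(t,e)|\le b:=Ck^6$ on $G_t$.

\emph{Step 4: Conclusion.} The process $\ind_{G_t}$ is predictable. Write $M^H=M'+M''$, with integrands $H\ind_{G_t}$ and $H\ind_{G_t^c}$. On $G_t$ we have $N_{t-}(W_j)\le Ck$ for all $j$. By \eqref{eq:L1} and Step~3,
\[
\langle M'\rangle_{t_*}\le b\cdot CRk^2\cdot t_*\le Ck^9R .
\]
Since $k^2\le\sqrt R$, Remark~\ref{R:tools}.3 shows that $|M'_{t_*}|\le Ck^5\sqrt R$ outside a third event. By \eqref{eq:L1}, the Cauchy--Schwarz inequality, Lemma~\ref{L:first}.3 and Corollary~\ref{C:cells},
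\[
\E|M''_{t_*}|\le4K\sum_{j<R}\int_0^{t_*}\E[N_t(W_j)^2;G_t^c]\,dt\le CRk^3e^{-5k}\le Ce^{-k}.
\]
Thus $|M''_{t_*}|\le C$ outside a fourth event, which completes the proof.
\end{proof}

\begin{lemma}[Non-empty windows]\label{L:U}
Let $c_0=e^{-K}/16$. For all $\eta\in\mathcal E$ we have $\P_\eta(Z_0\ne\emptyset)\ge8c_0$ and $\P_\eta(U_R<2c_0R)\le C(\log R)/R$. Almost surely, $U_R\ge c_0R$ for all large $R$.
\end{lemma}

\begin{proof}
We have $\P(Z_j\ne\emptyset\mid\A)\ge\frac12\int_{W_j}(T_u\wedge1)\,du$ and $\E[T_u\wedge1]\ge e^{-K}$, which gives the first claim. By Lemma~\ref{L:two}, the variance of $\int_0^R(T_u\wedge1)\,du$ is at most $CR\log R$. Moreover, $\mathrm{Var}(U_R\mid\A)\le R$. Two applications of Chebyshev's inequality give the second claim. For the third, apply the Borel--Cantelli lemma along powers of $2$ and use that $U_R$ is non-decreasing.
\end{proof}

\subsection{Identification from one window}\label{S:52}

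Here we consider the $2$-ARG on $[0,1)$, and write $\tau=\tau([0,1))$ and $N_t=N_t([0,1))$. The letter $B$ denotes a measurable set of \emph{non-empty} finite subsets of $[0,1)$.

The law of $(T_0,T_u)$ depends on $\rho$ and $u$ only through their product. We may therefore write $\P_\eta(T_0=T_u)=\Gamma_\lambda(\rho u)$. Then
\begin{equation}\label{eq:Gamma}
\lim_{x\downarrow0}\Gamma_\lambda(x)=1,\qquad\Gamma_\lambda(x)<1\quad\text{for }x>0 .
\end{equation}
The limit holds because $T$ is constant near $0$. For the inequality, note that with positive probability the first transition is a split between $0$ and $u$, and the second merges the left part with the other sequence.

\begin{lemma}[Removing the mutations]\label{L:unmix}
Let $\mu$ be a signed measure on paths of $\A$, either of the form $\P_\eta-\kappa\P_{\eta'}$ or with a square integrable density with respect to $\P_\eta$. Assume that $\int\P(Z_0\in B\mid\A)\,d\mu=0$ for all $B$. Then the image of $\mu$ under $(T_0,T_u)$ is the zero measure for every $u\in[0,1)$.
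\end{lemma}

\begin{proof}
By Lemma~\ref{L:first}.2, $\int e^{c\tau}d|\mu|<\infty$ for some $c>0$. Let $j\ge1$, and let $\varphi$ be a bounded measurable function on $[0,1)^j$. The sum of $\varphi$ over all $j$-tuples of distinct points of $Z_0$ vanishes if $Z_0=\emptyset$. Its conditional mean is $2^j\int\varphi(u_1,\dots,u_j)T_{u_1}\cdots T_{u_j}\,du_1\cdots du_j$. Hence $\int T_{u_1}\cdots T_{u_j}\,d\mu=0$ for almost all $(u_1,\dots,u_j)$. By dominated convergence this integral is continuous in $(u_1,\dots,u_j)$, so it vanishes everywhere.

The function $(s,s')\mapsto\int e^{-sT_0-s'T_u}d\mu$ is analytic on $(-c/2,\infty)^2$, and we have shown that all its derivatives of positive order vanish at the origin. Thus it is constant. Letting $s\to\infty$ shows that the constant is $0$. The claim follows from the uniqueness of Laplace transforms.
\end{proof}

\begin{lemma}[Continuity and identifiability]\label{L:id}
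For $\eta,\eta'\in\mathcal E$ and all $B$, we have $|\nu_\eta(B)-\nu_{\eta'}(B)|\le Cd(\eta,\eta')$. If $\nu_\eta=\nu_{\eta'}$, then $\eta=\eta'$.
\end{lemma}

\begin{proof}
Couple the two graphs so that they jump together at the smaller of their two rates. By Lemma~\ref{L:first}.3, they separate before $\tau$ with probability at most
\[
\int_0^\infty\big(|\lambda(t)-\lambda'(t)|+|\rho-\rho'|\big)\,\E_\eta[N_t^2;\tau>t]\,dt\le Cd(\eta,\eta').
\]
Since $\P(Z_0\ne\emptyset)\ge8c_0$, the first claim follows.

If $\nu_\eta=\nu_{\eta'}$, then Lemma~\ref{L:unmix} applies to $\P_\eta-\kappa\P_{\eta'}$ with $\kappa=\P_\eta(Z_0\ne\emptyset)/\P_{\eta'}(Z_0\ne\emptyset)$. Comparing total masses gives $\kappa=1$, and comparing the laws of $T_0$ gives $\lambda=\lambda'$. Moreover, $\Gamma_\lambda(\rho u)=\Gamma_\lambda(\rho'u)$ for $0<u<1$. If $\rho'<\rho$, say, iteration yields $\Gamma_\lambda(\rho u)=\Gamma_\lambda(\rho u(\rho'/\rho)^i)$ for all $i$. This contradicts \eqref{eq:Gamma}.
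\end{proof}

\subsection{Uniform bounds on the likelihood}\label{S:53}

We return to the whole sample of size $n$.

\begin{lemma}[Nearby parameters]\label{L:comp}
There is $R_0=R_0(n,K)$ such that, for $R\ge R_0$, all $\eta\le\eta'$ in $\mathcal E$ with $d(\eta,\eta')\le R^{-7}$, and all $y$ with $\#y\le R^{1.1}$,
\[
p_\eta(y)\le2p_{\eta'}(y)+e^{-2R}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the integrand in \eqref{eq:lik}. Put $t=R^{1.2}$ and
\[
E=\{\tau([0,R))\le t,\ \xi_t([0,R))\le3nKRt\}.
\]
Then $\Psi\ind_E$ is $\mathcal F_t$-measurable. On $E$ there are at most $CR^{2.2}$ lines at all times up to $t$. Consider $d\P_\eta/d\P_{\eta'}$ on $\mathcal F_t$, as given by Remark~\ref{R:tools}.2. Since $\eta\le\eta'$, every jump contributes a factor of at most $1$. On $E$, the exponent is at most
\[
CR^{4.4}\int_0^t(\lambda'-\lambda)+CR^{3.2}\,t\,(\rho'-\rho)\le CR^{4.4}(1+t)^2R^{-7}\le CR^{-0.2}.
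\]
Hence $\E_\eta[\Psi;E]\le2p_{\eta'}(y)$ for large $R$.

By Lemma~\ref{L:first}, $\P_\eta(E^c)\le\exp(-R^{1.2}/(2K))$ for large $R$. Let $j=\#y$. H\"older's inequality and $\P_\eta(\tau_0>s)\le n^2e^{-s/K}$ give
\[
\E_\eta[\Psi^2]\le e^{CR}\,\E_\eta[L_0^{2j}]\le e^{CR}n^2(nK)^{2j}(2j)!\le\exp(CR^{1.1}\log R).
\]
By the Cauchy--Schwarz inequality, $\E_\eta[\Psi;E^c]\le e^{-2R}$ for large $R$.
\end{proof}

Given sets $B_1,\dots,B_r$, we put
\[
\Delta(\eta,\eta')=\max_{i\le r}|\nu_\eta(B_i)-\nu_{\eta'}(B_i)|,\qquad
F_\eta=\max_{i\le r}\big|\#\{j<R:Z_j\in B_i\}-\nu_\eta(B_i)U_R\big| .
\]
The triangle inequality gives
\begin{equation}\label{eq:tri}
U_R\,\Delta(\eta,\eta')\le F_\eta+F_{\eta'}.
\end{equation}
Each term in $F_\eta$ is of the form $|\sum_jf(Z_j)|$, where $f(z)=\ind_{B_i}(z)-\nu_\eta(B_i)\ind_{\{z\ne\emptyset\}}$ satisfies \eqref{eq:f}.

\begin{proposition}[Likelihood ratios]\label{P:LR}
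There are $C,R_0$, depending only on $n,K,r$, with the following property. Let $\eta_0\in\Theta\subseteq\mathcal E$, $R\ge R_0$ and $k\ge\max(2\log R,\log\mathcal N_\Theta(R^{-7}))$. Outside an event of $\P_{\eta_0}$-probability at most $CR^{-2}$, we have
\begin{equation}\label{eq:typ}
\#Y_R\le R^{1.1},\qquad p_{\eta_0}(Y_R)\ge e^{-R},
\end{equation}
and, if $U_R\ge c_0R$, also
\begin{equation}\label{eq:LR}
\frac{p_\eta(Y_R)}{p_{\eta_0}(Y_R)}\le2e^{-k}+e^{-R}\qquad\text{for all $\eta\in\Theta$ with }\Delta(\eta,\eta_0)\ge\frac{Ck^5}{\sqrt R}.
\end{equation}
\end{proposition}

\begin{proof}
The number of mutations in a window has bounded moments of every order by Lemma~\ref{L:first}.2. Thus $\E_{\eta_0}[(\#Y_R)^{20}]\le CR^{20}$, and the first part of \eqref{eq:typ} fails with probability at most $CR^{-2}$. The second part fails with probability at most $e^{-R}$, since $p_{\eta_0}$ is a density with respect to a probability measure.

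Apply Proposition~\ref{P:conc} with $3k$ in place of $k$. For $x=Ck^5\sqrt R$, it gives $\P_\eta(F_\eta>x)\le re^{-3k}$ for all $\eta\in\mathcal E$. In particular, we may discard the event $F_{\eta_0}>x$. Let $A$ be the set of data with $F_{\eta_0}\le x$ and $U_R\ge c_0R$, and put $\delta=2x/(c_0R)$. If $\eta^+\in\mathcal E$ and $\Delta(\eta^+,\eta_0)>\delta$, then $F_{\eta^+}>x$ on $A$ by \eqref{eq:tri}. Therefore
\[
\P_{\eta_0}\big(Y_R\in A,\ p_{\eta^+}(Y_R)>e^{-k}p_{\eta_0}(Y_R)\big)\le e^k\,\P_{\eta^+}(Y_R\in A)\le re^{-2k}.
\]
Cover $\Theta$ by at most $e^k$ brackets of size $R^{-7}$. We discard the event on the left for all upper ends $\eta^+$ with $\Delta(\eta^+,\eta_0)>\delta$. The total probability of these events is at most $re^{-k}\le rR^{-2}$.

Now let $\eta\in\Theta$ with $\Delta(\eta,\eta_0)\ge2\delta$, and let $\eta^+$ be the upper end of its bracket. By Lemma~\ref{L:id}, $\Delta(\eta^+,\eta_0)\ge2\delta-CR^{-7}>\delta$ for large $R$. For the remaining data in $A$, Lemma~\ref{L:comp} gives $p_\eta(Y_R)\le2e^{-k}p_{\eta_0}(Y_R)+e^{-2R}$. Together with \eqref{eq:typ}, this is \eqref{eq:LR}.
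\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The set $\Theta$ is totally bounded, so its closure $\overline\Theta$ is compact. By Lemma~\ref{L:id}, the sets $\{\eta:\nu_\eta(B)\ne\nu_{\eta_0}(B)\}$ are open and cover the compact set $\{\eta\in\overline\Theta:d(\eta,\eta_0)\ge\eps\}$. Choose $B_1,\dots,B_r$ from a finite subcover. Then the continuous function $\Delta(\cdot,\eta_0)$ is bounded away from zero on this compact set.

Take $k=R^\beta$ with $\max(7\alpha,0)<\beta<1/10$. For large $R$ this is admissible in Proposition~\ref{P:LR}, and $k^5/\sqrt R\to0$. By the Borel--Cantelli lemma and Lemma~\ref{L:U}, almost surely \eqref{eq:LR} holds for all large $R$. This proves the first claim. The second follows from $p_{\hat\eta_R}(Y_R)\ge\frac12p_{\eta_0}(Y_R)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Two more ingredients are needed: a quantitative form of Lemma~\ref{L:id}, and a variance bound without logarithms. From now on, constants may also depend on $V$.

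\subsection{An inverse Lipschitz bound}

\begin{lemma}[Finitely many sets suffice]\label{L:inv}
There are $B_1,\dots,B_r$ and $c>0$ such that $\Delta(\eta,\eta')\ge c\,d(\eta,\eta')$ for all $\eta,\eta'\in\Theta_V$.
\end{lemma}

\begin{proof}
We work in the setting of Section~\ref{S:52}. For $v=(v_\rho,v_\lambda)\in\R\times V$ put $|v|=|v_\rho|+\|v_\lambda\|_\infty$, so that $d(\eta,\eta+v)\le|v|$. Using the earlier results with $2K$ in place of $K$, we may perturb $\eta\in\Theta_V$ by any small $v$.

\emph{Step 1: Differentiability.} Let $z=v_\lambda(t)/\lambda(t)$ for mergers and $z=v_\rho/\rho$ for splits. Put $S_v=M^z_\tau$, which is linear in $v$. The number $X$ of jumps up to $\tau$ satisfies $\E_\eta[X]\le C$ by Lemma~\ref{L:first}.3. Hence $S_v$ is centred and square integrable. By Remark~\ref{R:tools}.2, the density $Q_v=d\P_{\eta+v}/d\P_\eta$ on $\mathcal F_\tau$ satisfies
\[
Q_v\ge1+\log Q_v\ge1+S_v-C|v|^2X .
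\]
The variable $Q_v-1-S_v$ is centred, so its $L^1$-norm is twice the mean of its negative part. Thus
\begin{equation}\label{eq:score}
\E_\eta|Q_v-1-S_v|\le C|v|^2 .
\end{equation}
With $\kappa=\E_\eta[S_v\mid Z_0\ne\emptyset]$, it follows that, uniformly in $\eta\in\Theta_V$ and $B$,
\begin{equation}\label{eq:exp}
\nu_{\eta+v}(B)=\nu_\eta(B)+\dot\nu_{\eta,v}(B)+O(|v|^2),\qquad
\dot\nu_{\eta,v}(B)=\frac{\E_\eta[S_v-\kappa;Z_0\in B]}{\P_\eta(Z_0\ne\emptyset)}.
\end{equation}
On $\Theta_V\times\{|v|=1\}$, the function $\dot\nu_{\eta,v}(B)$ is a uniform limit of continuous difference quotients, and hence continuous.

\emph{Step 2: The derivative is injective.} Assume $\dot\nu_{\eta,v}=0$. Lemma~\ref{L:unmix} applies to the density $S_v-\kappa$, and the total mass gives $\kappa=0$. By \eqref{eq:score}, the $\P_{\eta+\eps v}$-probability of every event defined by $(T_0,T_u)$ has derivative zero at $\eps=0$. The events $\{T_0>t\}$ give $\int_0^tv_\lambda=0$ for all $t$, so $v_\lambda=0$. If $v_\rho\ne0$, the events $\{T_0=T_u\}$ then give $\Gamma_\lambda'=0$ on $(0,\rho)$, which contradicts \eqref{eq:Gamma}. Hence $v=0$.

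\emph{Step 3: Compactness.} Let $B_1,B_2,\dots$ be a countable algebra generating the $\sigma$-field on the non-empty finite subsets of $[0,1)$. If the lemma is false, there are $\eta_r\ne\eta_r'$ in $\Theta_V$ with
\[
\max_{i\le r}|\nu_{\eta_r}(B_i)-\nu_{\eta_r'}(B_i)|\le|\eta_r'-\eta_r|/r .
\]
Along a subsequence, $\eta_r\to\eta$, $\eta'_r\to\eta'$ and $(\eta_r'-\eta_r)/|\eta_r'-\eta_r|\to v$ with $|v|=1$. Lemma~\ref{L:id} gives $\nu_\eta=\nu_{\eta'}$, and hence $\eta=\eta'$. Now \eqref{eq:exp} gives $\dot\nu_{\eta,v}(B_i)=0$ for all $i$. So the signed measure $\dot\nu_{\eta,v}$ vanishes, contrary to Step~2.
\end{proof}

\subsection{Covariances of windows}

\begin{lemma}[Linear variance]\label{L:var}
Under \eqref{eq:f}, we have $\E_\eta[(\sum_{j<R}f(Z_j))^2]\le CR$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Proposition~\ref{P:conc}. The conditional variance given $\A$ is at most $R$. By stationarity it suffices to prove $|\E[g_0g_j]|\le C\gamma^{-3/2}$ for large $\gamma=j-1$. Let $D_t$ be the number of lines which meet both $W_0$ and $W_j$. By Remark~\ref{R:tools}.1,
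\[
\E[g_0g_j]=\E\int_0^\infty\!\!\int H_0H_j\,d\Lambda_t\,dt .
\]
Only mergers of two of these double lines contribute, and only up to time $\tau(W_0)$. Their rate is at most $KD_{t-}(D_{t-}-1)$. Put $t_0=\gamma^{-3/4}$, $t_1=\gamma^{1/20}$ and $m=\gamma^{1/10}$.

Let $t\le t_0$ and $\xi=\xi_{t-}(W_0)+\xi_{t-}(W_j)$. If $\xi=0$, the inner integral is at most $Ct^2$ in absolute value, by \eqref{eq:early}. Otherwise it is at most $C\xi^2$, and $\E[\xi^2]\le Ct$. These times therefore contribute at most $Ct_0^2=C\gamma^{-3/2}$.

Let $\sigma$ be the first time at which more than $m$ lines meet one of the two windows. Put $a=Km^2$ and $\beta=\rho\gamma$. As in the proof of Lemma~\ref{L:many}, $\E[D_t;t<\sigma]\le w(t)$, where $w'=a-\beta w$ and $w(0)=2$. The drift of $D(D-1)$ before $\sigma$ is at most $2aD-2\beta D(D-1)$, while $(w^2)'=2aw-2\beta w^2$. The same comparison gives
\[
\E[D_t(D_t-1);t<\sigma]\le w(t)^2\le Cm^4\gamma^{-2}\qquad\text{for }t\ge t_0 .
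\]
Hence the times in $[t_0,t_1]$ before $\sigma$ contribute at most $Ct_1m^4\gamma^{-2}\le C\gamma^{-3/2}$. By Lemma~\ref{L:first} and the Cauchy--Schwarz inequality, the remaining times contribute at most $Ct_1^3\,\P(\sigma\le t_1)^{1/2}+Ce^{-t_1/(4K)}$. Since $\P(\sigma\le t_1)\le Ce^{2Kt_1-m/2}$, this decays faster than any power of $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Take $B_1,\dots,B_r$ from Lemma~\ref{L:inv} and $k=(7d_0+2)\log R$. By Example~\ref{Ex}.1, this is admissible in Proposition~\ref{P:LR} for large $R$. Then \eqref{eq:LR} implies
\begin{equation}\label{eq:final}
p_\eta(Y_R)\le3R^{-7d_0-2}\,p_{\eta_0}(Y_R)\qquad\text{for all $\eta\in\Theta$ with }d(\eta,\eta_0)>C\eps_R .
\end{equation}
By Proposition~\ref{P:LR} and Lemma~\ref{L:U}, both \eqref{eq:typ} and \eqref{eq:final} hold with probability at least $1-C(\log R)/R$, and almost surely for all large $R$.

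1. This follows from \eqref{eq:final}. Small values of $R$ are covered by enlarging $C$.

2. Let $\delta=cR^{-7}$ with $c$ small, and consider the $|\cdot|$-ball of radius $\delta/K$ around $(1+\delta)\eta_0$ in $\R\times V$. For large $R$ it lies in $\Theta_V$, and its prior mass is at least $c'R^{-7d_0}$, where $c'>0$ depends on $\pi$. Its points satisfy $\eta\ge\eta_0$ and $d(\eta,\eta_0)\le R^{-7}$. For them, Lemma~\ref{L:comp} and \eqref{eq:typ} give
\[
p_\eta(Y_R)\ge\tfrac12\big(p_{\eta_0}(Y_R)-e^{-2R}\big)\ge\tfrac14p_{\eta_0}(Y_R).
\]
By Bayes' formula and \eqref{eq:final}, the posterior mass in question is at most $12/(c'R^2)$.

3. Let $\tilde\eta_R$ be a measurable minimizer of the continuous function $\eta\mapsto F_\eta$ on the compact set $\Theta_V$. By \eqref{eq:tri} and Lemma~\ref{L:inv}, $c\,U_R\,d(\tilde\eta_R,\eta_0)\le2F_{\eta_0}$. Lemma~\ref{L:var} gives $\E_{\eta_0}[F_{\eta_0}^2]\le CR$. Now \eqref{eq:opt} follows from Chebyshev's inequality and Lemma~\ref{L:U}.

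Next, draw $\eta_0$ from $\pi$, then $Y_R$ from $\P_{\eta_0}$, and then $\eta$ from the posterior. The pairs $(\eta_0,Y_R)$ and $(\eta,Y_R)$ have the same law. By the triangle inequality,
\[
\P\big(d(\eta,\eta_0)>x/\sqrt R\big)\le2\,\P\big(d(\tilde\eta_R,\eta_0)>x/(2\sqrt R)\big),
\]
and \eqref{eq:opt} applies.

4. We use Le Cam's two-point method. Let $\eta$ be an interior point of $\Theta$, and put $\eta'=\eta/\theta$ with $\theta=1+a/\sqrt R$. For large $R$ we have $\eta'\in\Theta$ and $d(\eta,\eta')\ge a/(K\sqrt R)$. After a linear change of time, the data under $\eta'$ arise from an ARG with parameter $\eta$ and mutation rate $\theta$. Conditioning on this graph shows that the relative entropy of the law of $Y_R$ under $\eta$ with respect to its law under $\eta'$ is at most
\[
R\,\E_\eta[L_0]\,(\theta-1-\log\theta)\le Ca^2 .
\]
For small $a>0$, Pinsker's inequality bounds the total variation distance of the two laws by $1/2$. An estimate cannot be at distance less than $a/(2K\sqrt R)$ from both $\eta$ and $\eta'$. The two error probabilities therefore add up to at least $1/2$, which proves the claim. \qed

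\end{document}
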